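\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\AH}{AH}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

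\title{On the conductors of liftable $(\Z/p\Z)^n$-actions and spaces $L_{m+1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $n\geq 2$. If a $(\Z/p\Z)^n$-extension of $k\ps{t}$ with a single ramification jump $m$ lifts to characteristic zero, then $m+1=\lambda p^{n-1}$ for an integer $\lambda$. We prove that, conversely, liftable extensions exist for every positive $\lambda\geq (p-1)(p-2)$, and we determine exactly which $\lambda$ occur for $p=2$ and $p=3$. Equidistant lifts correspond to the spaces $L_{m+1,n}$ of logarithmic differential forms. For $p=2$ and every $n$, we show that these exist for all but finitely many $\lambda$. For every odd $p$ and every $n$, we construct such spaces that are not \'etale pullbacks of standard ones, which answers two questions of Matignon, Pagot and Turchetti.
\end{abstract}

\maketitle

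\section{Introduction}

A curve in characteristic $p$ can always be lifted to characteristic zero, but its automorphisms do not always follow. The difficulty is concentrated at the wildly ramified points, and so it is a problem about power series. Let $k$ be an algebraically closed field of characteristic $p>0$. A $G$-Galois extension $k\ps{z}/k\ps{t}$ is said to \emph{lift} if it is the reduction of a $G$-Galois extension $R\ps{Z}/R\ps{T}$, for some discrete valuation ring $R$ that is a finite extension of $W(k)$. Cyclic extensions always lift, by the work of Obus--Wewers \cite{OW14} and Pop \cite{Pop14}.

This paper is about the groups $G=(\Z/p\Z)^n$ with $n\geq 2$, and about extensions with a \emph{single jump} $m$, meaning that all the subextensions of degree $p$ have conductor $m+1$. Green--Matignon \cite{GM98} (for $n=2$) and Bertin \cite{Bertin98} showed that such an extension can lift only if
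\[ m+1=\lambda p^{n-1}\]
for an integer $\lambda$. This congruence is not sufficient: for $n=2$ and $p$ odd, Pagot \cite{Pagot02} proved that no extension with $\lambda=1$ lifts. One is left with the following existence problem.

\begin{question}
For which $(p,n,\lambda)$ is there a $(\Z/p\Z)^n$-extension with single jump $\lambda p^{n-1}-1$ that lifts?
\end{question}

Most of the work on this problem concerns lifts whose branch points are mutually equidistant. Such a lift exists precisely when the following object does (see \cite[Th\'eor\`eme 11]{Pagot02} and \cite[\S1]{MPT}).

\begin{definition*}
A \emph{space $L_{m+1,n}$} is an $n$-dimensional $\F_p$-vector space of logarithmic differential forms on $\PP^1_k$ whose non-zero elements have order $m-1$ at $\infty$ and no zero elsewhere.
\end{definition*}

The existence of these spaces is the subject of the paper \cite{MPT} by Matignon, Pagot and Turchetti, which is our starting point. Matignon \cite{Matignon99} obtained $\lambda=p-1$ for all $p$ and $n$. The corresponding spaces are called \emph{standard}, and their poles are the non-zero elements of an $n$-dimensional $\F_p$-subspace of $k$. A space can be pulled back along an \'etale polynomial map, whose degree is $1$ or a multiple of $p$. The \'etale pullbacks of standard spaces therefore satisfy
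\begin{equation}\label{eq:pullbacks}
\lambda=p-1\qquad\text{or}\qquad p(p-1)\mid\lambda .
\end{equation}
In \cite{MPT}, further spaces are found for $(p,n,\lambda)=(3,2,4)$ and $(3,2,5)$, and for $p=2$ and $\lambda\equiv 1 \bmod (2^n-2)$. It is also shown there that no space exists if $n=2$ and $p>3\lambda$, or if $p$ is odd and $\lambda=1$. Outside the equidistant setting, Pagot's thesis \cite{PagotThese} provides lifts whenever $p\mid\lambda$ (see \cite[\S3]{Pagot24}). For $p=2$ and $n\leq 3$, the lifting problem was solved in \cite{Pagot24} with the help of a criterion of Yang \cite{Yang}. For $p\geq 5$, the only value of $\lambda$ prime to $p$ that was known to occur is, to our knowledge, $\lambda=p-1$.

Our main result answers the Question for all $\lambda$ outside a finite set that does not depend on $n$.

\begin{theorem*}[cf. Theorem \ref{thm:main}]
Let $\lambda>0$ belong to the semigroup generated by $p-1$ and $p$, as is the case whenever $\lambda\geq(p-1)(p-2)$, and let $m+1=\lambda p^{n-1}$. Then, for all $\F_p$-linearly independent $a_1,\dots,a_n\in k$, the extension defined by
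\[ y_i^p-y_i=a_it^{-m}\qquad(1\leq i\leq n)\]
lifts to characteristic zero.
\end{theorem*}

For instance, if $m$ is prime to $p$ and $m+1\geq (p-1)(p-2)p^{n-1}$, then the curve $y^{p^n}-y=x^m$ lifts together with its group of translations $\F_{p^n}$ if, and only if, $p^{n-1}$ divides $m+1$.

The proof has two steps. We first use tilting and the Artin--Hasse exponential to turn good reduction into a system of congruences on power sums in characteristic $p$. We then show that two solutions of this system can be glued, so that the set of $\lambda$ for which it is solvable is closed under addition. The pattern of the gluing is suggested by the Hurwitz trees that Pagot uses for $p=2$ and $n\leq3$ in \cite{Pagot24}, and by Pop's method of splitting a branch point in equal characteristic \cite{Pop14}. A different passage to characteristic $p$, through fields of norms, was applied to covers of the $p$-adic disc by Corry \cite{Corry}.

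The first step can also be read backwards. In this way we extend two non-existence theorems of \cite{MPT} to arbitrary lifts, and we settle the two smallest primes completely.

\begin{theorem*}[cf. Theorem \ref{thm:obstruction} and Corollary \ref{cor:23}]
A liftable $(\Z/p\Z)^n$-extension with single jump $\lambda p^{n-1}-1$ exists for every $\lambda\geq 1$ if $p=2$, and exactly for $\lambda\geq 2$ if $p=3$. There is none if $n=2$ and $p>3\lambda$.
\end{theorem*}

In particular, the threshold in the main theorem has to grow with $p$. We then return to equidistant lifts. In characteristic $2$, we solve the existence problem of \cite{MPT} up to finitely many cases for each $n$.

\begin{theorem*}[cf. Theorems \ref{thm:two} and \ref{thm:twothree}]
Let $p=2$. There is a space $L_{\lambda 2^{n-1},n}$ for every $\lambda\geq 2^{3n-2}$. If $n=3$, there is one for every $\lambda\geq1$.
\end{theorem*}

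The introduction of \cite{MPT} ends by asking whether there are spaces other than \'etale pullbacks of standard ones, first for $n=2$ and $p\geq5$, and then for $n\geq3$. In view of \eqref{eq:pullbacks}, our last result shows that there are, for every odd $p$ and every $n$.

\begin{theorem*}[cf. Theorems \ref{thm:moving} and \ref{thm:square}]
Let $\ell=p^{n+1}-p^n-p$. There are spaces $L_{\lambda p^{n-1},n}$ for $\lambda=p-1+d\ell$ with any $d\geq 0$, and for all sufficiently large multiples $\lambda$ of $p$. If $n=2$, there are also spaces with $\lambda=(p-1)^2$.
\end{theorem*}

Two problems are not settled here:
\begin{itemize}
\item For $p\geq 5$, which of the $\frac{(p-1)(p-2)}{2}$ positive integers outside the semigroup generated by $p-1$ and $p$ come from a liftable extension?
\item For $p$ odd, do spaces $L_{\lambda p^{n-1},n}$ exist for all large $\lambda$?
\end{itemize}

\subsection*{Structure of the paper}
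Section \ref{sec:prelim} contains preliminaries on power sums and logarithmic forms. In Section \ref{sec:criterion}, we establish the lifting criterion, and in Section \ref{sec:existence} we prove the main theorem. Section \ref{sec:obstruction} deals with small conductors. In Section \ref{sec:spaces}, which does not depend on Sections \ref{sec:criterion}--\ref{sec:obstruction}, we construct the new spaces $L_{\lambda p^{n-1},n}$. Appendix \ref{app:Moore} lists the facts on Moore determinants that we need.

\subsection*{Notation and conventions}
Throughout, $n\geq 2$ and $q:=p^{n-1}$. Powers and derivatives of a tuple $\ul a=(a_1,\dots,a_n)$ are taken entry by entry, and $\ul a\cdot\ul b:=\sum a_ib_i$. A tuple is \emph{free} if its entries are $\F_p$-linearly independent. A tuple of polynomials has \emph{pure degree} $\lambda$ if its entries have degree $\lambda$ and their leading coefficients form a free tuple. The Moore determinant $\Delta_n$ and the map $\varphi$ are defined in Appendix \ref{app:Moore}. For $\ul a\in k^n$ free and $m$ prime to $p$, we denote by $E(\ul a,m)$ the extension of $k\ps{t}$ given by $y_i^p-y_i=a_it^{-m}$. It has group $(\Z/p\Z)^n$ and single jump $m$.

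A form $\omega=f\,dX$ is \emph{logarithmic} if $\omega=dF/F$ for a rational function $F$. This is equivalent to $f^{(p-1)}=-f^p$, and also to $\mathcal C\omega=\omega$, where $\mathcal C$ is the Cartier operator.

\section{Preliminaries}\label{sec:prelim}

In this section, we set up the power sums that govern all our constructions, and we give two ways of recognizing a space $L_{\lambda q,n}$.

\subsection{Weighted families}

\begin{definition}
A \emph{family} in a $k$-algebra $B$ is a finite collection of pairs $(x_\nu,\rho_\nu)$, with \emph{points} $x_\nu\in B$ and \emph{weights} $\rho_\nu\in\F_p^n-\{0\}$. It has \emph{level} $\lambda$ if each line of $\F_p^n$ contains $\rho_\nu$ for exactly $\lambda$ indices $\nu$. Its \emph{power sums} are the vectors
\[S_j:=\sum_\nu x_\nu^j\rho_\nu\in B^n\qquad(j\geq0).\]
\end{definition}

We have $S_{pj}=S_j^p$, and expansion at infinity gives
\begin{equation}\label{eq:expansion}
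\sum_\nu\frac{\rho_\nu}{X-x_\nu}=\sum_{j\geq0}S_jX^{-j-1}.
\end{equation}

\subsection{Two criteria for spaces $L_{\lambda q,n}$}
The first criterion is a variant of the description of these spaces in \cite[\S4.1]{MPT}.

\begin{lemma}\label{lem:recognize}
Let $\ul Q\in k[X]^n$ have pure degree $\lambda\geq1$, and let $\omega_1,\dots,\omega_n$ be logarithmic forms such that $\sum_i Q_i^q\omega_i=c\,dX$ with $c\in k^\times$. Then the $\omega_i$ are a basis of a space $L_{\lambda q,n}$, and
\begin{equation}\label{eq:orthogonal}
\sum_iQ_i^{p^j}\omega_i=0\qquad(0\leq j\leq n-2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal C(f^p\omega_i)=f\omega_i$ and $\mathcal C(dX)=0$, repeated application of $\mathcal C$ gives \eqref{eq:orthogonal}. Let $V$ be the $\F_p$-span of $Q_1,\dots,Q_{n-1}$. The polynomial $P_V(Z)=\prod_{v\in V}(Z-v)$ is additive and monic of degree $q$, so
\[P_V(Q_n)\,\omega_n=\sum_iP_V(Q_i)\,\omega_i=c\,dX.\]
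As $P_V(Q_n)$ is a polynomial of degree $\lambda q$, the form $\omega_n$ has order $\lambda q-2$ at $\infty$ and no other zero. The hypotheses are preserved when $\mathrm{GL}_n(\F_p)$ acts on $\ul\omega$ and contragrediently on $\ul Q$. Hence the same holds for every non-trivial $\F_p$-linear combination of the $\omega_i$.
\end{proof}

The second criterion is proved in \cite[\S4.2]{MPT} with the constant equal to $1$. The general case follows by rescaling $\ul Q$.

\begin{proposition}[Matignon--Pagot--Turchetti]\label{prop:det}
Let $\ul Q\in k[X]^n$ have pure degree $\lambda\geq 1$. If the $(p-2)$-th derivative of
\[\det(\ul Q',\ul Q,\ul Q^p,\dots,\ul Q^{p^{n-2}})\cdot\Delta_n(\ul Q)^{p-2}\]
is a non-zero constant, then there exists a space $L_{\lambda q,n}$.
\end{proposition}

\subsection{Standard forms}
For constant $\ul A$ and $Y=X$, the forms in the next lemma span a standard space (see \cite[\S5.1]{MPT}). It will be important to let $\ul A$ vary.

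\begin{lemma}\label{lem:standard}
Let $\ul A\in k[X]^n$ be free with $\ul A'=0$, and let $Y\in k[X]$ with $Y'\neq0$. Then the forms
\[\omega_i:=\sum_{\rho\in\F_p^n}\frac{\rho_i\,dY}{Y-\rho\cdot\ul A}\qquad(1\leq i\leq n)\]
are logarithmic, and $\sum_i(A_iY^{p-1}-A_i^p)^q\,\omega_i=(-1)^n\Delta_n(\ul A)^{p-1}dY$.
\end{lemma}

\begin{proof}
The forms are logarithmic because $d(Y-\rho\cdot\ul A)=dY$. Let $V$ be the $\F_p$-span of the $A_i$. The map $v\mapsto(vY^{p-1}-v^p)^q$ is $\F_p$-linear, so the sum in the statement is
\[\sum_{v\in V}v^q\,\frac{Y^{(p-1)q}-v^{(p-1)q}}{Y-v}\,dY=\sum_{j=q}^{p^n-1}\Big(\sum_{v\in V}v^j\Big)Y^{p^n-1-j}\,dY.\]
We conclude by Lemma \ref{lem:powersums}.
\end{proof}

\begin{corollary}\label{cor:standard}
For every free $\ul a\in k^n$, there is a free $\ul v\in k^n$ such that
\[\sum_{\rho\in\F_p^n-\{0\}}(\rho\cdot\ul v)^j\rho=\begin{cases}0&\text{if }0\leq j<(p-1)q-1,\\ \ul a&\text{if }j=(p-1)q-1.\end{cases}\]
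\end{corollary}

\begin{proof}
By Proposition \ref{prop:phi}, there is a free $\ul v$ with $\varphi(\ul v)=\ul a$. We apply Lemmas \ref{lem:standard} and \ref{lem:recognize} with $\ul A=\ul v$, $Y=X$ and $\ul Q=\ul vX^{p-1}-\ul v^p$. By \eqref{eq:expansion}, the sums vanish for $j<(p-1)q-1$, and the next one is a non-zero vector. The leading terms of \eqref{eq:orthogonal} show that this vector is orthogonal to $\ul v,\dots,\ul v^{p^{n-2}}$, so it is a multiple of $\varphi(\ul v)$. It remains to rescale $\ul v$.
\end{proof}

\section{A condition for the existence of lifts}\label{sec:criterion}

In this section, we read the reduction of a Kummer cover from power sums computed in characteristic $p$, and we deduce a sufficient condition for $E(\ul a,m)$ to lift.

\subsection{Tilting the branch locus}
Let $C$ be the completion of an algebraic closure of $\Frac W(k)$, with valuation ring $\calO$ and maximal ideal $\fm$. We use the following standard facts about its tilt $C^\flat$ (see \cite{Fontaine94} and \cite[\S3]{Scholze12}).
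\begin{itemize}
\item The field $C^\flat$ is a complete algebraically closed valued field containing $k$. We write $\calO^\flat$ and $\fm^\flat$ for its valuation ring and maximal ideal.
\item There is a multiplicative surjection $\calO^\flat\to\calO$, $x\mapsto x^\sharp$. It preserves absolute values and induces the identity of $k$ on residue fields.
\item There is a ring homomorphism $\theta:W(\calO^\flat)\to\calO$ with $\theta([x])=x^\sharp$.
\end{itemize}
Let $\zeta\in C$ be a primitive $p$-th root of unity, let $\pi:=\zeta-1$, and fix $\tau\in\fm^\flat$ with $\tau^\sharp=\pi^p$. We denote by $\|\cdot\|$ the Gauss norm on $C(T)$ and on the Tate algebra $C\langle T^{-1}\rangle$. A bar denotes reduction, and $\bar T=t$.

In the next two statements, we fix finitely many $x_\nu\in\fm^\flat$ and $h_\nu\in\Z$, and we set
\[F:=\prod_\nu(1-x_\nu^\sharp T^{-1})^{h_\nu},\qquad s_j:=\sum_\nu h_\nu x_\nu^j\in\calO^\flat,\qquad \delta:=\max_{j\geq1}|s_j|<1.\]
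Since $s_{pj}=s_j^p$, the maximum is attained at an index prime to $p$.

\begin{lemma}\label{lem:AH}
There is $H\in C\langle T^{-1}\rangle$ with $\|H-1\|<1$ such that
\[\Big\|\frac{F}{H^p}-1+\sum_{p\nmid j}\frac{s_j^\sharp}{j}\,T^{-j}\Big\|\leq\delta^2.\]
\end{lemma}

\begin{proof}
Write $x_\nu=cy_\nu$ with $c\in\fm^\flat$ and $y_\nu\in\calO^\flat$. For $j$ prime to $p$, consider the Teichm\"uller expansion
\[\sum_\nu h_\nu[y_\nu]^j=\sum_{l\geq0}p^l[w_{j,l}]\]
in $W(\calO^\flat)$. Reducing modulo $p$, we get $c^jw_{j,0}=s_j$. Applying the Witt vector Frobenius $r$ times, we get
\begin{equation}\label{eq:frob}
\sum_\nu h_\nu[y_\nu]^{jp^r}=\sum_{l\geq0}p^l[w_{j,l}]^{p^r}.
\end{equation}
Let $\AH(Z)=\exp\big(\sum_{r\geq0} Z^{p^r}/p^r\big)\in 1+Z+Z^2\Z_p\ps{Z}$ be the Artin--Hasse exponential. In $W(\calO^\flat)\ps{Z}$ we have
\[\prod_\nu(1-[y_\nu]Z)^{h_\nu}=\prod_{p\nmid j}\prod_{l\geq0}\AH([w_{j,l}]Z^j)^{-p^l/j}.\]
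Indeed, the right hand side converges coefficientwise for the $p$-adic topology, and the two sides have the same logarithm by \eqref{eq:frob}. The product of the factors with $l\geq1$ is the $p$-th power of an element of $1+ZW(\calO^\flat)\ps{Z}$.

We now apply $\theta$ and substitute $Z=c^\sharp T^{-1}$. As $|c^\sharp|<1$, we obtain in $C\langle T^{-1}\rangle$ an identity
\[F=H^p\prod_{p\nmid j}\AH(s_j^\sharp T^{-j})^{-1/j},\qquad\|H-1\|<1.\]
The estimate follows, because $\AH(Z)^{-1/j}\in1-Z/j+Z^2\Z_p\ps{Z}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
\begin{enumerate}
\item If $\delta\leq|\tau|$, then $F=H^p(1+\pi^pu)$, where $H\in C[T^{-1}]$ and $u\in C(T)$ satisfy $\|H-1\|<1$, $\|u\|\leq1$ and
\[\bar u=-\sum_{p\nmid j}\frac1j\,\overline{(s_j/\tau)}\;t^{-j}.\]
The element $y=(F^{1/p}/H-1)/\pi$ satisfies a monic equation of degree $p$ whose reduction is $y^p-y=\bar u$.
\item If $\delta>|\tau|$, then the Gauss valuation has an inseparable residue extension in $C(T)(F^{1/p})$.
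\end{enumerate}
\end{proposition}

\begin{proof}
Replace the series $H$ of Lemma \ref{lem:AH} by a polynomial in $T^{-1}$ at distance less than $|\tau|$ from it. This changes $F/H^p$ by less than $|\tau|$.

In case (i), we have $\delta^2<|\tau|$, which gives the expression for $\bar u$. The equation for $y$ is $\pi^{-p}((1+\pi y)^p-1)=u$. It has the stated reduction because $p/\pi^{p-1}\equiv-1 \bmod\fm$.

In case (ii), choose $c\in C$ with $|c|^p=\delta$, and write $F=H^p(1+c^pu)$. Then $\bar u$ is a non-zero polynomial in $t^{-1}$ whose exponents are prime to $p$, so it is not a $p$-th power. Since $|c|>|\pi|$, the element $y=(F^{1/p}/H-1)/c$ satisfies a monic equation that reduces to $y^p=\bar u$.
\end{proof}

\subsection{Constructing lifts from families}

\begin{definition}\label{def:Lambda}
Let $\ul a\in k^n$ be free, and let $\eps$ be an indeterminate. We denote by $\Lambda(\ul a)$ the set of integers $\lambda\geq1$ with the following property: there are an integer $e\geq1$ and a family of level $\lambda$, with points in $\eps k\ps{\eps}$, such that for $m=\lambda q-1$ and all $j\geq0$
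\begin{equation}\label{eq:star}
S_j\equiv\begin{cases}\eps^e\ul a&\text{if }j=m\\0&\text{if }j\neq m\end{cases}\pmod{\eps^{e+1}}.
\end{equation}
\end{definition}

We will use the local criterion for good reduction \cite[I.3.4]{GM98}, which rests on a formula of Kato. Let $R$ be a discrete valuation ring finite over $W(k)$, with uniformizer $\varpi$, and let $B$ be the normalization of $R\ps{T}$ in a finite Galois extension of its fraction field. Assume that $B/\varpi B$ is a domain whose fraction field $k(\!(z)\!)$ is separable over $k(\!(t)\!)$. If the different of $B[1/p]$ over $R\ps{T}[1/p]$ has the same degree as that of $k\ps{z}/k\ps{t}$, then $B/\varpi B=k\ps{z}$ and $B\cong R\ps{Z}$.

\begin{theorem}\label{thm:criterion}
If $\lambda\in\Lambda(\ul a)$, then $E(\ul a,\lambda q-1)$ lifts.
\end{theorem}

\begin{proof}
Take a family as in Definition \ref{def:Lambda}, and send it to $\fm^\flat$ by $\eps\mapsto\tau^{1/e}$. Lift each weight $\rho_\nu$ to $(h_{\nu,1},\dots,h_{\nu,n})\in\Z^n$, and set
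\[F_i:=\prod_\nu(1-\xi_\nu T^{-1})^{h_{\nu,i}},\qquad\xi_\nu:=x_\nu^\sharp.\]
As $m\equiv-1\bmod p$, Proposition \ref{prop:reduction}(i) gives
\begin{equation}\label{eq:Fi}
F_i=H_i^p(1+\pi^pu_i),\qquad\|u_i\|\leq 1,\qquad\bar u_i=a_it^{-m}.
\end{equation}
This remains true if the $\xi_\nu$ and the coefficients of the polynomials $H_i$ are moved by less than $|\tau|$. We may therefore assume that all of them, as well as $\zeta$, lie in a discrete valuation ring $R$ finite over $W(k)$, and that the $\xi_\nu$ are distinct and non-zero.

Let $B$ be the normalization of $R\ps{T}$ in the Kummer extension generated by the $F_i^{1/p}$. This extension has degree at most $p^n$. By \eqref{eq:Fi}, the residue field at a prime above $(\varpi)$ contains the fraction field $k(\!(z)\!)$ of $E(\ul a,m)$, which has degree $p^n$ over $k(\!(t)\!)$. Hence there is only one such prime, it is unramified, and its residue field is $k(\!(z)\!)$. Moreover, the Galois group maps isomorphically onto that of $E(\ul a,m)$. Since $B$ is normal, $B/\varpi B$ is a domain.

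By \eqref{eq:star} we have $\sum\rho_\nu=S_0=0$, so the generic fiber is unramified at $T=0$. Its branch points are the $\xi_\nu$, each with inertia of order $p$. The generic different therefore has degree
\[\lambda\,\frac{p^n-1}{p-1}\cdot q(p-1)=(m+1)(p^n-1).\]
This is also the degree of the different of $E(\ul a,m)$, and the criterion for good reduction applies.
\end{proof}

\section{Lifts for all large conductors}\label{sec:existence}

We now fix a free tuple $\ul a\in k^n$, and we show that $\Lambda(\ul a)$ is a semigroup containing $p-1$ and $p$. Everything takes place in characteristic $p$. The following lemma lets us work with points that do not all reduce to the origin.

\begin{lemma}\label{lem:contract}
Let $m=\lambda q-1$ and $e\geq0$. Suppose that a family of level $\lambda$ in $k\ps{\eps}$ satisfies \eqref{eq:star} for $j\leq m$, and that $\eps^e$ divides $S_j$ for all $j$. Then $\lambda\in\Lambda(\ul a)$.
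\end{lemma}

\begin{proof}
Replace each point $x_\nu(\eps)$ by $\eps\,x_\nu(\eps^{m+1})$, and set $e':=(m+1)e+m$. The new power sums are $\eps^jS_j(\eps^{m+1})$. For $j\leq m$ they satisfy \eqref{eq:star} with exponent $e'$, because $(m+1)(e+1)=e'+1$. For $j>m$ they are divisible by $\eps^{j+(m+1)e}$, hence by $\eps^{e'+1}$.
\end{proof}

\begin{remark}
The poles of a space $L_{\lambda q,n}$, weighted by the residues of a basis, satisfy the hypotheses of the lemma with $e=0$ and a suitable $\ul a$. In this case, Theorem \ref{thm:criterion} gives back the existence of a lift proved in \cite[Th\'eor\`eme 11]{Pagot02}.
\end{remark}

\subsection{Two basic families}
Lifts with $\lambda=p-1$ and $\lambda=p$ are due to Matignon \cite{Matignon99} and Pagot \cite{PagotThese} respectively. We need these two cases in the following form.

\begin{proposition}\label{prop:basic}
The integers $p-1$ and $p$ belong to $\Lambda(\ul a)$.
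\end{proposition}

\begin{proof}
Let $\ul v$ be as in Corollary \ref{cor:standard}. The pairs $(\rho\cdot\ul v,\rho)$ with $\rho\neq0$ form a family of level $p-1$, to which Lemma \ref{lem:contract} applies with $e=0$.

For level $p$, let $\mathcal R$ contain one non-zero vector of each line of $\F_p^n$. For $\rho\in\mathcal R$, choose $b_\rho,c_\rho\in k$ with
\[b_\rho^p=(\rho\cdot\ul v)^{p-1},\qquad c_\rho^{p-1}=(\rho\cdot\ul v)^{p-2}.\]
Consider the family of the pairs $(b_\rho+\eps hc_\rho,\rho)$, for $\rho\in\mathcal R$ and $h\in\F_p$. The sum $\sum_hh^r$ is $0$ for $0\leq r<p-1$ and $-1$ for $r=p-1$. Moreover, $\binom{j}{p-1}$ is congruent to $1$ modulo $p$ if $j\equiv-1$, and to $0$ otherwise. Thus, modulo $\eps^p$, the sum $S_j$ vanishes unless $j=pi-1$ for some $i\geq1$, and
\[S_{pi-1}\equiv-\eps^{p-1}\sum_{\rho\in\mathcal R}c_\rho^{p-1}b_\rho^{p(i-1)}\rho=-\eps^{p-1}\sum_{\rho\in\mathcal R}(\rho\cdot\ul v)^{(p-1)i-1}\rho=\eps^{p-1}\sum_{\rho\neq0}(\rho\cdot\ul v)^{(p-1)i-1}\rho.\]
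The last equality holds because each summand depends only on the line through $\rho$. By Corollary \ref{cor:standard}, the last sum is $0$ for $i<q$ and $\ul a$ for $i=q$. So Lemma \ref{lem:contract} applies with $e=p-1$.
\end{proof}

\subsection{Gluing families}

\begin{proposition}\label{prop:glue}
If $\lambda_0,\lambda_1\in\Lambda(\ul a)$, then $\lambda_0+\lambda_1\in\Lambda(\ul a)$.
\end{proposition}

\begin{proof}
For $b\in\{0,1\}$, let $(x_{b,\nu},\rho_{b,\nu})$ be a family of level $\lambda_b$ satisfying \eqref{eq:star} with $m_b=\lambda_bq-1$. After replacing $\eps$ by a suitable power in each family, we may assume that both have the same exponent $e$. Then \eqref{eq:star} says that, for every $g\in k\ps{Y}$,
\begin{equation}\label{eq:residue}
\sum_\nu g(x_{b,\nu})\rho_{b,\nu}\equiv\eps^e\,\res_{Y=0}\Big(\frac{g(Y)\,dY}{Y^{m_b+1}}\Big)\,\ul a\pmod{\eps^{e+1}}.
\end{equation}

Let $\Gamma:=X^{m_0+1}(X-1)^{m_1+1}$. This polynomial is a $p$-th power, of degree $m+1:=(\lambda_0+\lambda_1)q$. At $X=b$, the function $(X-b)/\Gamma$ has a pole of order $m_b$, which is prime to $p$. Hence there is a formal parameter $Y_b$ at this point with $Y_b^{-m_b}=(X-b)/\Gamma$. Differentiating, and using $m_b\equiv-1\bmod p$ and $\Gamma'=0$, we find
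\begin{equation}\label{eq:normalform}
\frac{dY_b}{Y_b^{m_b+1}}=\frac{dX}{\Gamma}.
\end{equation}

Write $X=\psi_b(Y_b)$ with $\psi_b\in k\ps{Y}$. The pairs $(\psi_b(x_{b,\nu}),\rho_{b,\nu})$, for both values of $b$, form a family of level $\lambda_0+\lambda_1$ in $k\ps{\eps}$. We apply \eqref{eq:residue} to $g=\psi_b^j$. By \eqref{eq:normalform} and the invariance of residues under a change of parameter, the power sums of the new family satisfy
\[S_j\equiv\eps^e\Big(\res_{X=0}\frac{X^jdX}{\Gamma}+\res_{X=1}\frac{X^jdX}{\Gamma}\Big)\ul a=-\eps^e\,\res_{X=\infty}\Big(\frac{X^jdX}{\Gamma}\Big)\,\ul a\pmod{\eps^{e+1}}.\]
The residue at infinity is $0$ for $j<m$ and $-1$ for $j=m$. We conclude by Lemma \ref{lem:contract}.
\end{proof}

\begin{remark}
The two primitives $X/\Gamma$ and $(X-1)/\Gamma$ used above differ by a $p$-th power. They have the same differential, but they do not define the same Artin--Schreier class. This is why we glue families rather than the extensions themselves.
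\end{remark}

\begin{theorem}\label{thm:main}
Let $\ul a\in k^n$ be free, and let $\lambda=i(p-1)+jp>0$ with integers $i,j\geq0$. Then $E(\ul a,\lambda q-1)$ lifts. This applies to every positive $\lambda\geq(p-1)(p-2)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:basic} and \ref{prop:glue}, we have $\lambda\in\Lambda(\ul a)$, so Theorem \ref{thm:criterion} applies. If $\lambda\geq(p-1)(p-2)$, choose $0\leq i\leq p-1$ with $i\equiv-\lambda\bmod p$. Then $\lambda-i(p-1)$ is a multiple of $p$ greater than $-p$, so it equals $jp$ with $j\geq0$.
\end{proof}

\section{An obstruction for small conductors}\label{sec:obstruction}

In this section, we show that a lift with small $\lambda$ produces a space of logarithmic forms, whatever the geometry of its branch locus. We then use two theorems of Matignon, Pagot and Turchetti:
\begin{itemize}
\item for $p$ odd and $r\geq2$, there is no space $L_{p^{r-1},r}$ \cite[\S4.2.2]{MPT};
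\item for $p>3\lambda$, there is no space $L_{\lambda p,2}$ \cite[\S3.2]{MPT}.
\end{itemize}

\begin{theorem}\label{thm:obstruction}
Suppose that a $(\Z/p\Z)^n$-extension with single jump $m=\lambda q-1$ lifts.
\begin{enumerate}
\item If $p$ is odd, then $\lambda\geq2$.
\item If $n=2$, then $3\lambda\geq p$.
\end{enumerate}
\end{theorem}

For $n=2$, part (i) is \cite[Th\'eor\`eme 13]{Pagot02}. For general $n$, it is announced in \cite[\S4.2.2]{MPT} as work in progress of Pagot. We include a proof because Corollary \ref{cor:23} depends on it. We need a definition and two lemmas.

\begin{definition}
Let $D\subset C^\flat$ be an open disc, and let $\Omega$ be an $\F_p$-vector space of logarithmic forms on $\PP^1_{C^\flat}$, of finite dimension $r\geq2$. We say that $\Omega$ is \emph{balanced of degree $d\geq1$ on $D$} if there is $\kappa\in (C^\flat)^\times$ such that every non-zero $\omega\in\Omega$ can be written as
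\[\omega=\kappa\,\frac{U_\omega}{P_\omega}\,dX.\]
Here $P_\omega$ is a monic polynomial of degree $d$ with all its roots in $D$, and $U_\omega$ is a rational function of absolute value $1$ at every point of $D$.
\end{definition}

\begin{lemma}\label{lem:balanced}
If a $(\Z/p\Z)^n$-extension with single jump $m$ lifts, then there is a space of dimension $n$ that is balanced of degree $m+1$ on $\fm^\flat$.
\end{lemma}

\begin{proof}
Artin--Schreier equations with right hand sides in $k[t^{-1}]$ extend the given extension to a cover of $\PP^1_k$ branched only at $t=0$. By the local-global principle (see \cite{GM98} and \cite[\S3]{Obus19}), this cover lifts to a cover of smooth curves. The branch points $\xi_\nu$ of its geometric generic fiber lie in $\fm$. By Kummer theory, there are weights $\rho_\nu$ with $\sum\rho_\nu=0$ such that the subcovers of degree $p$ are obtained by adjoining $p$-th roots of the functions
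\[F_\chi=\prod_\nu(1-\xi_\nu T^{-1})^{h_\nu},\qquad h_\nu\equiv\chi\cdot\rho_\nu\bmod p,\qquad\chi\in\F_p^n-\{0\}.\]
Each of these subcovers reduces to an Artin--Schreier cover of conductor $m+1$. Comparing genera, we see that it has $m+1$ branch points.

Choose $x_\nu\in\fm^\flat$ with $x_\nu^\sharp=\xi_\nu$, and set
\[\omega_\chi:=\sum_\nu\frac{\chi\cdot\rho_\nu}{X-x_\nu}\,dX=\sum_{j\geq1}s_jX^{-j-1}dX.\]
Proposition \ref{prop:reduction}(ii) gives $|s_j|\leq|\tau|$ for all $j$, and part (i) then gives $|s_m|=|\tau|$. Let $P=\sum c_iX^i$ be the monic polynomial of degree $m+1$ whose roots are the poles of $\omega_\chi$. The polynomial $N=P\cdot\sum s_jX^{-j-1}$ has coefficients in $\tau\calO^\flat$. Its constant term $s_m+\sum_{j<m}c_{j+1}s_j$ has absolute value $|\tau|$, since $|c_i|<1$ for $i\leq m$. Hence $|N/\tau|=1$ on $\fm^\flat$, and we can take $\kappa=\tau$.
\end{proof}

Let $\Omega$ be balanced of degree $d$ on $D$, and of dimension $r$. For a hyperplane $H\subset\Omega$, let $X_H$ be the set of points of $D$ at which the forms without a pole are exactly those of $H$. These sets partition the poles of $\Omega$ in $D$, of which there are at least two. After an affine change of coordinate, we assume that the smallest closed disc containing these poles is $\calO^\flat$. Then $\calO^\flat\subset D$, and the poles do not all have the same reduction.

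\begin{lemma}\label{lem:vertex}
With this normalization, the following hold.
\begin{enumerate}
\item We have $d=\lambda p^{r-1}$ for an integer $\lambda$, and $|X_H|=\lambda$ for all $H$.
\item There is an $\F_p$-linear map $\rho\mapsto Q_\rho$ from the dual $\Omega^\star$ to $k[X]$ such that, for $\rho\neq0$, the polynomial $Q_\rho$ is a non-zero constant multiple of $\prod_{x\in X_{\ker\rho}}(X-\bar x)$.
\item If some $\bar P_\omega$ has a root of multiplicity congruent to $1$ modulo $p$, then there is a space $L_{d,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We count as in \cite{Pagot02}. A pole of a subspace of dimension $i$ is a pole of exactly $p^i-p^{i-1}$ of its elements. So the subspace has $d(p^i-1)/(p^i-p^{i-1})$ poles in $D$. The difference between the values for $i=r$ and $i=r-1$ is $|X_H|=d/p^{r-1}$.

(ii) Each $U_\omega$ reduces to a non-zero constant. Thus $g_\omega:=\bar U_\omega/\bar P_\omega$ is the reduction of $\omega/(\kappa\,dX)$, and it depends linearly on $\omega$. Choose a basis of $\Omega$, let $\ul g$ be its image, and identify $\Omega^\star$ with $\F_p^r$. Set $\Pi_H:=\prod_{x\in X_H}(X-\bar x)$ and $\Pi:=\prod_H\Pi_H$.

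By Lemma \ref{lem:hyperplane}, for $\rho\neq0$ the function $\rho\cdot\varphi(\ul g)$ is a non-zero constant times the product of the $g_\omega$, where $\omega$ runs over representatives of the lines of $\ker\rho$. For $H\neq\ker\rho$, exactly $p^{r-2}$ of these lines are not contained in $H$. Hence $\Pi^{p^{r-2}}\,(\rho\cdot\varphi(\ul g))$ is a non-zero constant times $\Pi_{\ker\rho}^{p^{r-2}}$. We define $Q_\rho$ to be its $p^{r-2}$-th root, which is linear in $\rho$.

(iii) Since $\omega$ is logarithmic, the function $f=U_\omega/P_\omega$ satisfies $f^{(p-1)}=-\kappa^{p-1}f^p$. By assumption, $\bar f$ has a pole of order congruent to $1$ modulo $p$, so $\bar f^{(p-1)}\neq0$. Comparing Gauss norms, we get $|\kappa|=1$. Every non-zero $\omega\in\Omega$ then reduces to a logarithmic form, which is a non-zero constant times $dX/\bar P_\omega$. These reductions give a space $L_{d,r}$.
\end{proof}

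\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
For $b\in k$, let $D_b$ be the open disc of the points of $\calO^\flat$ that reduce to $b$.

(i) Assume that $p$ is odd and $\lambda=1$. By Lemma \ref{lem:balanced}, there is a balanced space $\Omega$ of some dimension $r\geq2$ and of degree $p^{r-1}$. Choose one with $r$ minimal, and normalize it as above. For $b\in k$, the set $V_b:=\{\rho\in\Omega^\star:Q_\rho(b)=0\}$ is a subspace, whose lines correspond to the poles in $D_b$. Its dimension $r'$ is less than $r$, because the poles do not all lie in $D_b$.

Suppose that $r'\geq2$, and let $\Omega'\subset\Omega$ be a complement of the annihilator of $V_b$. Each non-zero $\omega\in\Omega'$ has exactly $p^{r'-1}$ poles in $D_b$, and the other linear factors of $P_\omega$ have absolute value $1$ on $D_b$. So $\Omega'$ is balanced of degree $p^{r'-1}$ on $D_b$, which contradicts minimality. Hence the poles have distinct reductions, and Lemma \ref{lem:vertex}(iii) yields a space $L_{p^{r-1},r}$. This is impossible.

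(ii) Assume that $n=2$ and $3\lambda<p$. Decreasing $\lambda$ if necessary, we may take it minimal such that there is a two-dimensional balanced space $\Omega$ of degree $\lambda p$. Let $Q_1,Q_2$ be the images of a basis of $\Omega^\star$ under the map of Lemma \ref{lem:vertex}(ii). If they were proportional, then by our normalization they would have a root $b$ of multiplicity $\lambda'<\lambda$. The space $\Omega$ would then be balanced of degree $\lambda'p$ on $D_b$, which contradicts minimality.

So $f=Q_2/Q_1$ has degree $\mu$ with $1\leq\mu\leq\lambda<p$, and in particular it is separable. Since $(p+1)\mu/2>2\mu-2$, the Riemann--Hurwitz formula shows that $f$ is unramified at some point $b$ above $\PP^1(\F_p)$. We have $b\neq\infty$, because all the non-zero $Q_\rho$ have the same degree. At $b$, one of the $p+1$ polynomials $\Pi_H$ vanishes to some order $i+1$, and the others vanish to order $i$. Therefore some $\bar P_\omega$ has a root of multiplicity $pi+1$. Lemma \ref{lem:vertex}(iii) yields a space $L_{\lambda p,2}$, which is impossible.
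\end{proof}

\begin{corollary}\label{cor:23}
Let $p\in\{2,3\}$, $n\geq2$ and $m\geq 1$. There is a liftable $(\Z/p\Z)^n$-extension with single jump $m$ if, and only if, $m+1=\lambda p^{n-1}$ for an integer $\lambda\geq p-1$.
\end{corollary}

\begin{proof}
The congruence is necessary by \cite{Bertin98}, or by Lemmas \ref{lem:balanced} and \ref{lem:vertex}(i). The rest follows from Theorems \ref{thm:main} and \ref{thm:obstruction}(i).
\end{proof}

\begin{remark}
For $p=3$ there is no space $L_{9,2}$ \cite[Th\'eor\`eme 9]{Pagot02}. So Theorem \ref{thm:main} cannot be proved with equidistant lifts alone.
\end{remark}

\section{New spaces $L_{\lambda p^{n-1},n}$}\label{sec:spaces}

The aim of this section is to construct spaces that do not satisfy \eqref{eq:pullbacks}. We first work in arbitrary characteristic, and then we specialize to $p=2$.

\subsection{Standard forms with moving poles}
We apply Lemma \ref{lem:standard} to a non-constant tuple $\ul A$. In general, the resulting forms vanish at the roots of $\Delta_n(\ul A)$ and of $Y'$. We choose $Y$ in such a way that all these zeroes cancel. For $p=2$, this recovers the values of $\lambda$ found in \cite[\S4.2.1]{MPT}, from which we borrow the use of $\varphi(\ul W)$ and of the Chinese remainder theorem.

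\begin{theorem}\label{thm:moving}
Let $\ell=p^{n+1}-p^n-p$. For all $d\geq0$ and $j\geq1$, there are spaces $L_{\lambda q,n}$ with
\[\lambda=d\ell+p-1\qquad\text{and with}\qquad\lambda=d\ell+jp(p-1).\]
In particular, there are spaces with $\lambda$ in every class modulo $p-1$, and with $\lambda$ equal to any sufficiently large multiple of $p$.
\end{theorem}

\begin{proof}
Let $\ul u\in k^n$ be free. Set $\ul W:=\ul u$ if $d=0$, and $\ul W:=\ul uX^d+\ul u^p$ if $d\geq1$. In the second case, $\rho\cdot\ul W=(\rho\cdot\ul u)(X^d+(\rho\cdot\ul u)^{p-1})$. So in both cases the polynomials $\rho\cdot\ul W$ attached to distinct lines of $\F_p^n$ are coprime. Up to a constant, their product is $M:=\Delta_n(\ul W)$, which has degree $d(p^n-1)/(p-1)$. Let $\ul B:=\varphi(\ul W)$. By Proposition \ref{prop:phi}, it has pure degree $\deg M-dq$, and
\begin{equation}\label{eq:DeltaB}
\Delta_n(\ul B)^{p-1}=M^{q-1}.
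\end{equation}

We claim that there is $N_0\in k[X]$ with $\deg N_0\leq\deg M$ and
\begin{equation}\label{eq:CRT}
\ul B^p\equiv N_0^{p-1}\ul B\pmod M.
\end{equation}
Fix $\rho\neq0$. By Lemma \ref{lem:hyperplane}, $\rho\cdot\ul W$ divides $\eta\cdot\ul B$ for every $\eta\in\F_p^n$ orthogonal to $\rho$. So $\ul B\equiv\beta_\rho\,\rho$ modulo $\rho\cdot\ul W$ for some polynomial $\beta_\rho$, and therefore $\ul B^p\equiv\beta_\rho^{p-1}\ul B$. It now suffices to solve $N_0\equiv\beta_\rho\bmod\rho\cdot\ul W$ for one $\rho$ in each line.

Let $N$ be either $N_0$ or $N_0+X^jM$, and set
\[\ul A:=\ul B^p,\qquad Y:=XM^p+N^p,\qquad\ul Q:=\frac{Y^{p-1}\ul A-\ul A^p}{M^p}.\]
Raising \eqref{eq:CRT} to the power $p$, we see that the $Q_i$ are polynomials. The degree of $Y$ is $p\deg M+1$ or $p\deg M+pj$, and it exceeds that of the $A_i$. Hence $\ul Q$ has pure degree
\[\lambda=(p-1)\deg Y-dp^n,\]
which gives the two values in the statement. Finally, $Y'=M^p$. By \eqref{eq:DeltaB}, the forms of Lemma \ref{lem:standard} satisfy
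\[\sum_iQ_i^q\omega_i=(-1)^nM^{-pq}\,M^{p(q-1)}\,M^p\,dX=(-1)^ndX,\]
and Lemma \ref{lem:recognize} applies. The last assertion holds because $\ell/p\equiv\ell\equiv-1\bmod(p-1)$.
\end{proof}

\subsection{Spaces with $n=2$ and $\lambda=(p-1)^2$}
The new spaces of Theorem \ref{thm:moving} have $\lambda$ of size about $p^{n+1}$ or more. For $n=2$ there are smaller ones, which for $p=3$ are among the spaces $L_{12,2}$ classified in \cite[\S6.1]{MPT}.

From now on, let the entries of $\ul w$ be a basis of $\F_{p^n}$ over $\F_p$, and set $\ul w_j:=\ul w^{p^j}$. Then $\ul w_0,\dots,\ul w_{n-1}$ are free tuples that form a basis of $k^n$, and $\ul w_n=\ul w_0$.

\begin{theorem}\label{thm:square}
For every $p$, there is a space $L_{(p-1)^2p,2}$.
\end{theorem}

\begin{proof}
Choose $s\in k$ such that $c:=s^{p+1}$ is neither $0$ nor $1$. Set
\[f:=X^{p-1}+1,\qquad g:=X^{p-1}+c,\qquad\ul Q:=f^{p-1}\ul w_0+s\,g^{p-1}\ul w_1.\]
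A direct computation gives
\[\Delta_2(\ul Q)=\Delta_2(\ul w)\,(f^{p^2-1}-c\,g^{p^2-1}),\qquad\det(\ul Q',\ul Q)=\Delta_2(\ul w)\,s(c-1)(Xfg)^{p-2}.\]
As $c\neq1$, the first formula shows that $\ul Q$ has pure degree $(p-1)^2$. The polynomial of Proposition \ref{prop:det} is a non-zero constant times $Y^{p-2}$, where
\[Y:=(Xg)\,f^{p^2}-c\,(Xf)\,g^{p^2}.\]
Since $(Xf)'=1$ and $(Xg)'=c$, we have $Y'=c(f-g)^{p^2}=c(1-c)^{p^2}\in k^\times$. So the $(p-2)$-th derivative of $Y^{p-2}$ is the non-zero constant $(p-2)!\,(Y')^{p-2}$.
\end{proof}

\subsection{Spaces $L_{\lambda2^{n-1},n}$ for all large $\lambda$}

\begin{theorem}\label{thm:two}
Let $p=2$. There is a space $L_{\lambda q,n}$ for every $\lambda\geq2^{3n-2}$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:moving} covers all even $\lambda$, and all $\lambda$ when $n=2$. So we assume that $\lambda$ is odd and $n\geq3$, and we set $N:=q-1$.

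As $N$ is odd, there are odd positive integers $a<N$ and $b<2N$ with $a\equiv\lambda\bmod(N-1)$ and $b\equiv\lambda\bmod N$. Then
\[\lambda=Na-(N-1)b+N(N-1)d\]
for some integer $d$. We have $d\geq b$, because $\lambda>2N^3>Na+(N-1)^2b$.

The polynomial $X^{a+b}+X$ has derivative $1$. Write it as a product $\alpha\beta$ with $\deg\alpha=a$ and $\deg\beta=b$. By interpolation at the $b$ distinct roots of $\beta$, there is a polynomial $V$ of degree $d$ with $\alpha V^N\equiv1\bmod\beta$. We thus obtain a polynomial $U$ such that
\begin{equation}\label{eq:UV}
(\alpha\beta)'=1,\qquad\beta U+\alpha V^N=1,\qquad\deg U=a+Nd-b>d.
\end{equation}
Set
\[\ul Q:=\beta\,\ul w_0+\alpha\sum_{j=1}^{n-1}U^{2^j-2}\,V^{q-2^j}\,\ul w_j.\]
The coefficient of $\ul w_{n-1}$ has degree $a+(N-1)\deg U=\lambda$, and the other coefficients have smaller degree. So $\ul Q$ has pure degree $\lambda$.

To compute the determinant of Proposition \ref{prop:det}, put
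\[Y:=U/V,\qquad\gamma:=\alpha V^q/U^2,\qquad\ul y:=\sum_{j=1}^{n-1}Y^{2^j}\ul w_j.\]
Then $\ul Q=\beta\ul w_0+\gamma\ul y$ and $\ul Q'=\beta'\ul w_0+\gamma'\ul y$. Moreover, $\ul y^2=\ul y+Y^2\ul w_1+Y^{2q}\ul w_0$. By induction on $j\geq1$, it follows that
\[\ul Q^{2^j}\equiv(\beta+\gamma Y)^{2^j}\ul w_j\]
modulo the $k(X)$-span of $\ul y,\ul w_0,\dots,\ul w_{j-1}$. Therefore
\begin{align*}
\det(\ul Q',\ul Q,\ul Q^2,\dots,\ul Q^{2^{n-2}})&=(\beta\gamma)'\,(\beta+\gamma Y)^{q-2}\det(\ul y,\ul w_0,\dots,\ul w_{n-2})\\
&=(\beta\gamma)'\,(\beta+\gamma Y)^{q-2}\,Y^q\,\Delta_n(\ul w).
\end{align*}
By \eqref{eq:UV}, we have $(\beta\gamma)'=V^q/U^2$ and $\beta+\gamma Y=1/U$. So the determinant is the non-zero constant $\Delta_n(\ul w)$, and Proposition \ref{prop:det} applies.
\end{proof}

When $n=3$, there are enough parameters to turn the congruences of Section \ref{sec:existence} into equalities. This removes the lower bound on $\lambda$.

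\begin{theorem}\label{thm:twothree}
Let $p=2$. There is a space $L_{4\lambda,3}$ for every $\lambda\geq1$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the open subset of $k^{7\lambda+1}$ with coordinates $\eps\in k$ and $(b_l,\ul v_l,\ul u_l)\in k\times k^3\times k^3$ for $1\leq l\leq\lambda$, on which the $b_l$ are distinct and the $\ul v_l$ are free. Consider the family of level $\lambda$ in which the point
\[x_{l,\rho}:=b_l+\eps\,\rho\cdot\ul v_l+\eps^3\,\hat\rho\cdot\ul u_l,\qquad\hat\rho:=(\rho_2\rho_3,\rho_1\rho_3,\rho_1\rho_2),\]
has weight $\rho\in\F_2^3-\{0\}$. The sum over $\F_2^3$ of a monomial in $\rho_1,\rho_2,\rho_3$ is $1$ if all three variables occur in it, and $0$ otherwise. Hence
\[\sum_\rho(\rho\cdot\ul v)^i\rho=0\quad(i=0,1,2),\qquad\sum_\rho(\rho\cdot\ul v)^3\rho=\varphi(\ul v),\qquad\sum_\rho(\hat\rho\cdot\ul u)\rho=\ul u.\]
It follows that $S_j=\eps^3\Sigma_j$ for a vector $\Sigma_j$ of regular functions on $\mathcal U$. By \eqref{eq:expansion}, on the locus $\eps=0$ we have
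\begin{equation}\label{eq:fibre}
\sum_{j\geq0}\Sigma_jX^{-j-1}=\sum_l\Big(\frac{\ul u_l}{(X-b_l)^2}+\frac{\varphi(\ul v_l)}{(X-b_l)^4}\Big).
\end{equation}

Let $\mathcal Z\subset\mathcal U$ be defined by $\Sigma_j=0$ for all odd $j\leq4\lambda-3$. These are $3(2\lambda-1)$ equations, so every component of $\mathcal Z$ has dimension at least $\lambda+4$. Only odd $j$ contribute to \eqref{eq:fibre}. So on $\eps=0$, the equations say that \eqref{eq:fibre} equals $\ul c/\prod_l(X-b_l)^4$ for some $\ul c\in k^3$. In other words,
\[\ul u_l=0,\qquad\varphi(\ul v_l)=\ul c\prod_{l'\neq l}(b_l-b_{l'})^{-4}\qquad(1\leq l\leq\lambda).\]
By Proposition \ref{prop:phi}, the set $\mathcal Z\cap\{\eps=0\}$ is therefore non-empty of dimension $\lambda+3$.

Take a component of $\mathcal Z$ through a point of this set. For dimension reasons, $\eps$ does not vanish identically on it. Neither do the functions $x_{l,\rho}-x_{l',\rho'}$ for $l\neq l'$ and $(x_{l,\rho}-x_{l,\rho'})/\eps$ for $\rho\neq\rho'$, since they are non-zero at the chosen point. So $\mathcal Z$ has a point at which the $x_{l,\rho}$ are distinct. At this point $S_j=0$ for all $j\leq4\lambda-2$, because $S_0=0$ and $S_{2j}=S_j^2$. For $\chi\in\F_2^3-\{0\}$, the logarithmic form $\sum_{l,\rho}(\chi\cdot\rho)\,dX/(X-x_{l,\rho})$ then has $4\lambda$ simple poles and order at least $4\lambda-2$ at infinity. Its divisor has degree $-2$, so this order is exactly $4\lambda-2$ and there is no other zero. These forms give a space $L_{4\lambda,3}$.
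\end{proof}

\appendix

\section{Moore determinants}\label{app:Moore}

We gather here the facts on Moore determinants used above; see \cite[Chapter 1]{Goss96} and \cite{FM23}. For an $n$-tuple $\ul a$ in a field of characteristic $p$, set
\[\Delta_n(\ul a):=\det(\ul a,\ul a^p,\dots,\ul a^{p^{n-1}}),\]
and define the $n$-tuple $\varphi(\ul a)$ by the identity $\ul x\cdot\varphi(\ul a)=\det(\ul x,\ul a,\ul a^p,\dots,\ul a^{p^{n-2}})$.

By Moore's formula, $\Delta_n(\ul a)$ is the product of the elements $\rho\cdot\ul a$, where $\rho$ runs over a suitable set of representatives of the lines of $\F_p^n$. So $\ul a$ is free if, and only if, $\Delta_n(\ul a)\neq0$. In that case, let $V$ be the $\F_p$-span of the $a_i$. The polynomial $P_V(Z)=\prod_{v\in V}(Z-v)$ is additive, and its derivative is $(-1)^n\Delta_n(\ul a)^{p-1}$.

\begin{lemma}\label{lem:powersums}
If $\ul a$ is free, then $\sum_{v\in V}v^j$ equals $0$ for $0\leq j<p^n-1$, and $(-1)^n\Delta_n(\ul a)^{p-1}$ for $j=p^n-1$.
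\end{lemma}

\begin{proof}
Expand $P_V'/P_V=\sum_{v\in V}(Z-v)^{-1}$ at $Z=\infty$.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
Let $\rho\in\F_p^n-\{0\}$. Up to a factor in $\F_p^\times$, the element $\rho\cdot\varphi(\ul a)$ is the product of the $\eta\cdot\ul a$, where $\eta$ runs over representatives of the lines of $\F_p^n$ orthogonal to $\rho$.
\end{lemma}

\begin{proof}
Acting by $\mathrm{GL}_n(\F_p)$ on $\rho$ and $\ul a$ simultaneously, we may assume that $\rho=(1,0,\dots,0)$. The statement is then Moore's formula for $\Delta_{n-1}(a_2,\dots,a_n)$.
\end{proof}

\begin{proposition}[{\cite[Theorem 4.1 and Proposition 5.1]{FM23}}]\label{prop:phi}
We have
\[\Delta_n(\varphi(\ul a))=\pm\Delta_n(\ul a)^{1+p+\dots+p^{n-2}}.\]
Moreover, $\varphi$ maps the set of free tuples of $k^n$ onto itself, with finite fibers.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{Bertin98} J.~Bertin, \emph{Obstructions locales au rel\`evement de rev\^etements galoisiens de courbes lisses}, C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998), 55--58.

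\bibitem{Corry} S.~Corry, \emph{Galois covers of the open $p$-adic disc}, arXiv:0807.0619.

\bibitem{Fontaine94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque 223 (1994), 59--111.

\bibitem{FM23} J.~Fresnel and M.~Matignon, \emph{On the Moore determinant}, Rend. Semin. Mat. Univ. Padova (2023), arXiv:2201.02361.

\bibitem{Goss96} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem{GM98} B.~Green and M.~Matignon, \emph{Liftings of Galois covers of smooth curves}, Compositio Math. 113 (1998), 237--272.

\bibitem{Matignon99} M.~Matignon, \emph{$p$-groupes ab\'eliens de type $(p,\dots,p)$ et disques ouverts $p$-adiques}, Manuscripta Math. 99 (1999), 93--109.

\bibitem{MPT} M.~Matignon, G.~Pagot and D.~Turchetti, \emph{On the arithmetic and geometry of spaces $L_{m+1,n}$}, arXiv:2503.19533.

\bibitem{Obus19} A.~Obus, \emph{Lifting of curves with automorphisms}, arXiv:1703.01191.

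\bibitem{OW14} A.~Obus and S.~Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. 180 (2014), 233--284.

\bibitem{Pagot02} G.~Pagot, \emph{$\F_p$-espaces vectoriels de formes diff\'erentielles logarithmiques sur la droite projective}, J. Number Theory 97 (2002), 58--94.

\bibitem{PagotThese} G.~Pagot, \emph{Rel\`evement en caract\'eristique z\'ero d'actions de groupes ab\'eliens de type $(p,\dots,p)$}, Th\`ese, Universit\'e Bordeaux I, 2002.

\bibitem{Pagot24} G.~Pagot, \emph{The local lifting problem for $(\Z/2\Z)^3$}, arXiv:2401.03288.

\bibitem{Pop14} F.~Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. 180 (2014), 285--322.

\bibitem{Scholze12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem{Yang} J.~Yang, \emph{Lifting elementary abelian covers of curves}, arXiv:2307.03819.

\end{thebibliography}

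\end{document}
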